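\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Leb}{\mathrm L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\title[Fluctuations in the probabilistic Weyl law]{Gaussian fluctuations in the probabilistic Weyl law for twisted Toeplitz matrices}
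\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the fluctuations of smooth linear eigenvalue statistics of twisted Toeplitz matrices under small Gaussian perturbations. In dimension $d\ge2$ they obey a central limit theorem without normalization, and the limit is generated by the boundary and by the jumps of the symbol. For smooth periodic symbols, in every dimension, the variance drops to order $1/N$ and a second central limit theorem holds. Both variances are explicit. The proofs rest on two results valid for arbitrary matrices and arbitrary noise levels: a dimension-free logarithmic bound on the covariance of the log-determinant, and a central limit theorem under an effective rank condition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\T:=\R/\Z$. A symbol $p(x,\xi)=\sum_{\nu\in\Z^d}p_\nu(x)e^{2i\pi\langle\nu,\xi\rangle}$ on $[0,1]^d\times\T^d$ defines the twisted Toeplitz matrix
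\[
M_N(p):=\bigl(p_{j-k}(j/N)\bigr)_{j,k\in\{1,\dots,N\}^d}.
\]
Throughout, $Q$ is a Ginibre matrix of the appropriate size: its entries are independent standard complex Gaussians. Let
\begin{equation}\label{delta}
\delta:=N^{-d/2-\delta_0},\qquad \delta_0>0 .
\end{equation}
The probabilistic Weyl law says that the empirical spectral measure of $M_N(p)+\delta Q$ tends to the push-forward $p_*\Leb$ of Lebesgue measure. No\"el \cite{Noel} proved it in every dimension for piecewise H\"older symbols, under two volume conditions.

This is a law of large numbers, and we are concerned with the corresponding central limit theorem. For a random matrix $X$ and a real function $f\in\mathscr C_c^2(\C)$, we put
\[
S_X(f):=\sum_{\lambda\in\sigma(X)}f(\lambda)-\E\sum_{\lambda\in\sigma(X)}f(\lambda).
\]
The Weyl law depends neither on the boundary conditions nor on the Poisson bracket $\{p,\bar p\}$. We will see that the fluctuations depend on both.

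\begin{assp}\label{A1}
Only finitely many $p_\nu$ are nonzero. Finitely many hyperplanes $\{x_i=c\}$ cut $]0,1]^d$ into boxes $\prod_i\,]c_i,c_i']$, over each of which $p$ is the restriction of a smooth function on $\R^d\times\T^d$.
\end{assp}

The $(d-1)$-dimensional faces of these boxes are called \emph{walls}. We call $z\in\C$ \emph{regular} if it is a regular value of each smooth piece of $p$ over its closed box, and of the restrictions of that piece to the closed faces. Almost every $z$ is regular, by Sard's theorem. For such $z$ let $\Leb_z$ be the measure on $p^{-1}(z)$ given by the coarea formula $dx\,d\xi=d\Leb_z\,dz$. We set
\[
b:=\frac{i}{2\pi}\bigl(\partial_\xi p\cdot\partial_x\bar p-\partial_xp\cdot\partial_\xi\bar p\bigr),\qquad b_\pm:=\max(\pm b,0).
\]

\begin{defn}
Let $\mathscr W$ be the set of pairs $(y,\xi')$, with Lebesgue measure, where $y$ lies in a wall with normal $e_i$ and $\xi'=(\xi_l)_{l\neq i}\in\T^{d-1}$. To such a pair we attach the one-dimensional operator $W$ with entries
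\[
W_{jk}:=\int_\T p(y\pm0e_i,\xi)\,e^{-2i\pi(j-k)\xi_i}\,d\xi_i ,
\]
with the sign $+$ if $j\ge1$ and $-$ if $j\le0$. The indices run over $\Z$ for an inner wall, and over the half-line on the side of the cube for an outer wall. Let $\mathsf P_z^+$ and $\mathsf P_z^-$ be the orthogonal projections onto $\ker(W-z)$ and $\ker(W-z)^*$. For regular $z,w$ we define
\[
a_\pm(z,w):=\int_{\mathscr W}\tr\bigl(\mathsf P^\pm_z\mathsf P^\pm_w\bigr),\qquad
m(z):=a_\pm(z,z)+\pi\int b_\pm\,d\Leb_z .
\]
\end{defn}

The two signs give the same $m(z)$, as we will see. Our first main theorem is the following.

\begin{thm}\label{box}
Let $d\geq2$, let $p$ satisfy Assumption \ref{A1}, and let $\delta$ be given by \eqref{delta} with any $\delta_0>0$. Suppose that $m>0$ almost everywhere on the support of $\Delta f$. Then $S_{M_N(p)+\delta Q}(f)$ converges in law to a centered Gaussian of variance
\begin{equation}\label{Vbox}
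-\frac1{16\pi^2}\iint\Delta f(z)\Delta f(w)\log\Bigl(1-\frac{a_+(z,w)\,a_-(z,w)}{m(z)\,m(w)}\Bigr)dz\,dw ,
\end{equation}
and its variance converges to \eqref{Vbox}.
\end{thm}

Without walls, \eqref{Vbox} is zero and one has to go to the next order.

\begin{assp}\label{A2}
The symbol $p$ is smooth on $\T^d\times\T^d$, only finitely many $p_\nu$ are nonzero, and $b\neq0$ almost everywhere.
\end{assp}

For such $p$ we use the periodic matrix $M_N^{\rm per}(p):=(\sum_{r\in\Z^d}p_{j-k+rN}(j/N))_{j,k}$, and we take $\mathscr W=\emptyset$. For almost every $z$ we define a function $C_z$ on $\C$. If $z$ is not a value of $p$, then $C_z:=0$. Otherwise, for $d\ge2$,
\begin{equation}\label{Cz}
C_z(\zeta):=-\log\bigl(1-\theta_+\theta_-\bigr),\qquad
\theta_\pm:=\frac{\pi}{m(z)}\int b_\pm\, e^{-|\zeta|^2/|b|}\,d\Leb_z .
\end{equation}
For $d=1$, the set $p^{-1}(z)$ consists of points $\rho_1^\pm,\dots,\rho_J^\pm$ with $\pm b(\rho_j^\pm)>0$. We take independent $J\times J$ Ginibre matrices $G,G'$ and put
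\begin{gather*}
c_{jk}:=\exp\Bigl(-\frac{|\zeta|^2}{2|b(\rho_j^-)|}-\frac{|\zeta|^2}{2|b(\rho_k^+)|}\Bigr),\qquad
G^\zeta_{jk}:=c_{jk}G_{jk}+(1-c_{jk}^2)^{1/2}G'_{jk},\\
C_z(\zeta):=\Cov\bigl(\log|\det G|^2,\log|\det G^\zeta|^2\bigr).
\end{gather*}

\begin{thm}\label{torus}
Let $d\ge1$, let $p$ satisfy Assumption \ref{A2}, and let $\delta$ be given by \eqref{delta} with $\delta_0\geq3$. For every real $f\in\mathscr C^2_c(\C)$, the variable $\sqrt N\,S_{M_N^{\rm per}(p)+\delta Q}(f)$ converges in law to a centered Gaussian of variance
\begin{equation}\label{Vtorus}
\int v(z)\,|\Delta f(z)|^2\,dz,\qquad v(z):=\frac1{16\pi^2}\int_\C C_z(\zeta)\,d\zeta ,
\end{equation}
and its variance converges to \eqref{Vtorus}.
\end{thm}

Thus a sum over $N^d$ eigenvalues fluctuates by $N^{-1/2}$ on the torus, whatever the dimension, while a boundary or a jump can raise this to order one.

\subsection*{Arbitrary matrices}
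Behind these theorems are two statements that involve no symbol. Let $A$ be any $n\times n$ matrix, let $\delta>0$ be arbitrary, and set
\[
\cL(z):=\log|\det(A+\delta Q-z)|^2,\qquad \varepsilon:=\|[A^*,A]\|+n\delta^2 .
\]

\begin{thm}\label{cov}
There is an absolute constant $C$ such that, for all $n$, $A$, $\delta$ and $z\neq w$,
\[
\bigl|\Cov\bigl(\cL(z),\cL(w)\bigr)\bigr|\le C\log\Bigl(1+\frac{\sqrt\varepsilon}{|z-w|}\Bigr).
\]
\end{thm}

Since $\sum_\lambda f(\lambda)=\frac1{4\pi}\int\Delta f\,\cL$, this has the following consequence.

\begin{cor}
If $\|A\|\le K$ and $n\delta^2\le K$, then $\Var S_{A+\delta Q}(f)\le C_{K,f}$. This applies in particular to $M_N(p)$ for every rough symbol of \cite{Noel}, in every dimension and for all $0<\delta\le N^{-d/2}$.
\end{cor}

Put $Y_z:=(A-z)/\delta$. Let $u_z$ be the smallest $u\geq0$ such that $\tr(Y_z^*Y_z+u)^{-1}\le1$, and define
\begin{gather}
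H_z^+:=(Y_z^*Y_z+u_z)^{-1},\qquad H_z^-:=(Y_zY_z^*+u_z)^{-1},\notag\\
r:=\tr\bigl(H_z^+Y_z^*Y_wH_w^+\bigr),\qquad c_\pm:=\sqrt{u_zu_w}\,\tr\bigl(H_z^\pm H_w^\pm\bigr),\label{rc}\\
V_{A,\delta}(f):=-\frac1{16\pi^2}\iint\Delta f(z)\Delta f(w)\log\bigl(|1-r|^2-c_+c_-\bigr)\,dz\,dw .\notag
\end{gather}
When $u_z>0$ the matrix $H_z^+$ has trace one, and $1/\|H_z^+\|$ is its effective rank.

\begin{thm}\label{clt}
Consider a sequence of pairs $(A,\delta)$ along which $\varepsilon$ is bounded and $\|H_z^+\|\to0$ for almost every $z$ in the support of $\Delta f$. Then $V_{A,\delta}(f)$ is well defined and bounded, and for all $\theta\in\R$,
\[
\Var S_{A+\delta Q}(f)-V_{A,\delta}(f)\to0,\qquad
\E e^{i\theta S_{A+\delta Q}(f)}-e^{-\theta^2V_{A,\delta}(f)/2}\to0 .
\]
\end{thm}

For $A=0$ and $\delta=n^{-1/2}$ one finds $|1-r|^2-c_+c_-=|z-w|^2$ in the unit disc. This recovers the theorem of Rider and Vir\'ag \cite{RV} for $\mathscr C^2_c$ test functions.

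\begin{exmp}
Let $d=2$ and $p=e^{2i\pi\xi_1}+e^{2i\pi\xi_2}$, so that $M_N(p)$ is nilpotent. Each $W$ is a shift plus a constant $\omega=e^{2i\pi\xi'}$. For $|z|,|w|<2$ we get $m(z)=\frac2\pi\arccos(|z|/2)$ and
\[
a_\pm(z,w)=2\int_\T\frac{(1-|z-\omega|^2)_+\,(1-|w-\omega|^2)_+}{|1-(z-\omega)\overline{(w-\omega)}|^2}\,d\xi' .
\]
Theorem \ref{box} applies to every $f$ supported in the disc $|z|<2$.
\end{exmp}

\begin{exmp}
If $d=J=1$, then $C_z=\mathrm{Li}_2(c_{11}^2)$ and $v(z)=\zeta(3)/(16\pi^2D(z))$. Here $D$ is the density of $p_*\Leb$ and $\zeta(3)=\sum k^{-3}$. This is the variance of Sodin and Tsirelson \cite{ST} for the zeros of a Gaussian analytic function.
\end{exmp}

\section{Related results and comments}

\subsection{Related results}
Regularization by noise goes back to \'Sniady \cite{Sn}, and probabilistic Weyl laws to Hager and Hager--Sj\"ostrand \cite{HS}. They were established for quantized tori by Christiansen--Zworski \cite{CZ} and Vogel \cite{Vo}, and for twisted Toeplitz matrices by Basak--Paquette--Zeitouni \cite{BPZ} and No\"el \cite{Noel}. See also \cite{Be} for random potentials, \cite{VZ} for general matrices, and the survey \cite{Ba}. These works bound the remainder but do not identify its random part.

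Finer results are available for $d=1$. Nonnenmacher and Vogel \cite{NV} showed that the local statistics are those of the zeros of a determinant of Gaussian analytic functions. Our pair $(G,G^\zeta)$ is, up to normalization, their random matrix at two points. Basak and Zeitouni \cite{BZ} described the outliers of Toeplitz matrices. To our knowledge, no central limit theorem for the linear statistics in the probabilistic Weyl law has been published, in any dimension.

For noise of macroscopic size and $A=0$, the central limit theorem is due to Rider--Vir\'ag \cite{RV}, and to Cipolloni--Erd\H os--Schr\"oder \cite{CES} for general independent entries. Recent developments include a dynamical version \cite{BCH} and the number variance \cite{CEK,Per}. The delicate point in \cite{CES,BCH} is the independence of the smallest singular values at distinct $z$, which is obtained from local laws and Dyson Brownian motion. For Gaussian noise we replace this step by an integration by parts, which works for all $A$ and all $\delta$.

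Several tools are borrowed. Matrix Brownian motion is used for related purposes in \cite{Sn,BCH}. The equation defining $u_z$ is the usual one for the deformed circular law \cite{BC,Zh}. Section \ref{flow} uses random characteristics, as in \cite{SW,BCH}. The Gaussian heat parametrix of Section \ref{small} is in the spirit of \cite{MS}, and the quasimodes counted there are those of \cite{TC}.

\subsection{Comments on the hypotheses}
The condition $\|H_z^+\|\to0$ cannot be dropped, and this is why $d\geq2$ in Theorem \ref{box}. For a Jordan block, the eigenvalues inside the unit disc converge to the zeros of a random analytic function \cite{BZ}, whose linear statistics are not Gaussian.

The form \eqref{Vbox} does not vanish identically on any disc where $a_+(z,z)a_-(z,z)>0$. Indeed, it equals $\sum_{k\ge1}\frac1k\|\frac1{4\pi}\int\Delta f\,\Gamma^{\otimes k}\|^2$, where $\Gamma(z)=\mathsf P_z^+\otimes\mathsf P_z^-/m(z)$ takes values in a real Hilbert space. If $\Gamma$ and $\Gamma^{\otimes2}$ were both harmonic, $\Gamma$ would be constant. This is impossible, since distinct eigenspaces of $W$ intersect trivially.

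Our results have three limitations. The noise is complex Gaussian, and the proofs use this. The statistics are smooth and centered at their mean, so we do not treat counting functions or the expansion of the mean. Finally, we expect $\delta_0>1/2$ to suffice in Theorem \ref{torus}, but we prove it only for $\delta_0\geq3$.

\subsection{Outline of the proof}
In Section \ref{mean} we compute $\E\log|\det(Y+Q)|^2$ exactly for every $Y$, and deduce dimension-free bounds on its gradient. In Section \ref{decor} we write $\cL(z)$ as a Brownian martingale. Its integrand is an approximate eigenvector, with eigenvalue $z$, of a multiplication operator. We show that it is also an approximate eigenvector of the adjoint when tested against gradients. This gives Theorem \ref{cov}, and shows that times close to $1$ contribute little to $S_X(f)$. For the remaining times, the bracket is computed in Section \ref{flow} from a Riccati equation, which gives Theorem \ref{clt}. Section \ref{small} describes the small singular values of twisted Toeplitz matrices, and Section \ref{final} concludes.

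\subsection*{Notations}
We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\|\cdot\|_k$ for the Schatten norms. Traces are not normalized. Lebesgue measure on $\C$ is $dz$, and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. Derivatives $\partial,\bar\partial$ in a complex variable are Wirtinger derivatives.

\section{The mean logarithmic potential}\label{mean}

For $s>0$ and an $n\times n$ matrix $Y$, let
\[
\Phi_s(Y):=\E\log|\det(Y+\sqrt sQ)|^2,\qquad R_s(Y):=\E(Y+\sqrt sQ)^{-1}.
\]
The second expectation exists because the determinant is affine in each entry. Both functions are smooth, and $R_s(Y)_{ji}=\partial\Phi_s/\partial Y_{ij}$.

\begin{prop}\label{exact}
Let $Y$ be invertible and let $y_1,\dots,y_n$ be the eigenvalues of $Y^*Y$. Let $\omega_1,\dots,\omega_n$ be independent exponential variables of mean one, and put $q(u):=\sum_i\omega_i/(y_i+u)$. Then
\begin{equation}\label{Phi}
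\Phi_s(Y)=\log\det Y^*Y+\int_0^\infty\E\bigl(q(u)-1/s\bigr)_+\,du .
\end{equation}
Let $U$ be the smallest $u\ge0$ with $q(u)\le1/s$. Then $R_s(Y)=KY^*$, where $K$ has the same eigenvectors as $Y^*Y$ and has eigenvalues
\begin{equation}\label{phi}
\phi_i=\E\,\frac{\omega_i}{y_i+U}.
\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that the $y_i$ are distinct. Let $x_1,\dots,x_n$ be the squared singular values of $X=Y+\sqrt sQ$, and let $k_s$ be their one-point intensity.

1. Take first $s=1$. Let $g(y,\cdot)$ be the density of $|\sqrt y+Q_{11}|^2$, so that $g(y,0)=e^{-y}$. The joint density of the $x_j$ is
\[
\frac1{n!}\prod_{i<j}\frac{x_j-x_i}{y_j-y_i}\,\det\bigl(g(y_i,x_j)\bigr),
\]
see \cite{KO}. This is a biorthogonal ensemble \cite{Bo}. Hence $k_1(x)=\sum_ig(y_i,x)F_i(x)$, where $F_i$ is the polynomial of degree $<n$ with $\int g(y_j,x)F_i(x)\,dx=\delta_{ij}$.

On polynomials in $x=|\zeta|^2$, integration against $g$ is the operator $e^{\partial\bar\partial}$. It sends $F_i$ to the Lagrange polynomial $\ell_i$ of the nodes $y_j$. Since $e^{-\partial\bar\partial}|\zeta|^{2k}$ equals $(-1)^kk!$ at $\zeta=0$, we have $F_i(0)=\int_0^\infty e^{-u}\ell_i(-u)\,du$. Therefore
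\[
k_1(0)=\int_0^\infty\sum_ie^{-(y_i+u)}\prod_{j\ne i}\frac{y_j+u}{y_j-y_i}\,du=\int_0^\infty\mathbb P\bigl(q(u)>1\bigr)\,du ,
\]
by the formula for the tail of a sum of independent exponential variables. By scaling, $k_s(0)=s^{-2}\int_0^\infty\mathbb P(q(u)>1/s)\,du$.

2. For $\eta>0$, direct differentiation gives
\[
\sum_{i,j}\frac{\partial^2}{\partial X_{ij}\partial\bar X_{ij}}\log\det(X^*X+\eta^2)=\Bigl(\sum_j\frac{\eta}{x_j+\eta^2}\Bigr)^2 .
\]
By the heat equation, the mean of this expression is $\partial_s\E\log\det(X^*X+\eta^2)$. As $\eta\to0$, the diagonal terms of the square contribute $k_s(0)+o(1)$. The others contribute $O(\eta^2\log^2\eta)$, because the joint density is bounded and decays exponentially. Both statements are locally uniform in $s>0$. Hence $\partial_s\Phi_s=k_s(0)$, and integrating from $s=0$ gives \eqref{Phi}.

3. Differentiating \eqref{Phi}, we get $\partial\Phi_s/\partial y_i=y_i^{-1}-\E\int_0^U\omega_i(y_i+u)^{-2}du=\phi_i$. The chain rule gives $R_s=KY^*$.
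\end{proof}

\begin{cor}\label{grad}
For every $Y$ and $s>0$, the matrix $R=R_s(Y)$ satisfies
\begin{gather}
\|R\|_2^2\le1/s,\qquad0\le YR\le1,\qquad0\le RY\le1,\label{g1}\\
\sum_{i,j}\Bigl\|Y\frac{\partial R}{\partial Y_{ij}}\Bigr\|_2^2\le\frac{15n}s .\label{g2}
\end{gather}
Moreover, if $u\geq0$ and $H=(Y^*Y+u)^{-1}$ exists, then
\begin{equation}\label{g3}
\|R-HY^*\|_2^2\le|\tr H-1/s|+\|H\|_2 .
\end{equation}
For $u=0$ the absolute value may be replaced by the positive part.
\end{cor}

\begin{proof}
By continuity we may take $Y$ invertible. From \eqref{phi}, $0\le y_i\phi_i\le1$ and $\sum\phi_i=\E q(U)\le1/s$. This gives \eqref{g1}.

Gaussian integration by parts in $\E[(Y+\sqrt sQ)(Y+\sqrt sQ)^{-1}]=1$ gives $YR_s=1-s\Theta_s$, where $(\Theta_s)_{ij}=\sum_k\partial(R_s)_{kj}/\partial\bar Y_{ik}$. By \eqref{g1}, $\|\Theta_s\|_2\le\sqrt n/s$. Being a derivative of $\Phi_s$, it satisfies $\Theta_s(Y)=\E\,\Theta_{s/2}(Y+\sqrt{s/2}\,Q)$. Differentiating the Gaussian density and using Bessel's inequality, we get
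\[
\sum_{i,j}\|\partial\Theta_s/\partial Y_{ij}\|_2^2\le\frac2s\sup\|\Theta_{s/2}\|_2^2\le\frac{8n}{s^3}.
\]
Thus $\sum\|\partial(YR)/\partial Y_{ij}\|_2^2\le8n/s$. Also $\sum\|(\partial Y/\partial Y_{ij})R\|_2^2=n\|R\|_2^2\le n/s$. Since $(\sqrt8+1)^2\le15$, this proves \eqref{g2}.

Finally, let $h_i=1/(y_i+u)$. The numbers $(y_i+U)^{-1}-h_i$ all have the same sign, so
\[
\|R-HY^*\|_2^2=\sum y_i(\phi_i-h_i)^2\le\sum|\phi_i-h_i|\le\E|q(U)-q(u)| .
\]
We have $q(U)=\min(q(0),1/s)$. Hence $|q(U)-q(u)|\le|q(u)-1/s|$, and for $u=0$ it equals $(q(0)-1/s)_+$. As $q(u)$ has mean $\tr H$ and variance $\|H\|_2^2$, we obtain \eqref{g3}.
\end{proof}

\section{Decorrelation estimates}\label{decor}

Let $B_t$ be a matrix of independent complex Brownian motions with $B_1=Q$. For $t<1$ we put $s:=1-t$ and
\[
R_t^z:=R_s(Y_z+B_t),\qquad\Xi_t(z,w):=2\re\tr\bigl(R_t^z(R_t^w)^*\bigr).
\]
Up to a constant, the conditional expectation of $\cL(z)$ at time $t$ is $\Phi_s(Y_z+B_t)$. The variable $\cL(z)$ is the logarithm of a polynomial in Gaussians, so it is in $L^2$ locally uniformly in $z$. It\^o's formula gives
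\begin{equation}\label{ito}
\cL(z)-\E\cL(z)=2\re\int_0^1\tr(R_t^z\,dB_t),\qquad\Cov(\cL(z),\cL(w))=\int_0^1\E\,\Xi_t(z,w)\,dt .
\end{equation}
In the same way, $S_{A+\delta Q}(f)$ is the terminal value of a continuous martingale $S_t$ with bracket
\begin{equation}\label{bracket}
\langle S\rangle_\tau=\frac1{16\pi^2}\int_0^\tau\!\iint\Delta f(z)\Delta f(w)\,\Xi_t(z,w)\,dz\,dw\,dt .
\end{equation}

\begin{prop}\label{key}
With an absolute constant $C$,
\[
|\Xi_t(z,w)|\le\frac2s,\qquad|\E\,\Xi_t(z,w)|\le\frac{C\sqrt\varepsilon}{s^{3/4}\,|z-w|}.
\]
\end{prop}

\begin{proof}
The first bound follows from \eqref{g1}. For the second we may assume $t>0$, and by scaling $\delta=1$. Write $Y=A-z+B_t$ and $R=R_t^z$, and let $Y',R'$ be the same objects at $w$. For random matrices put $\langle Z,Z'\rangle=\E\tr ZZ'^*$. Since $Y=Y'+w-z$, the bounds \eqref{g1} give
\begin{equation}\label{ward}
|z-w|\,|\langle R,R'\rangle|\le|\langle R,Y'R'\rangle|+|\langle R,YR'\rangle|\le\sqrt{n/s}+|\langle Z,R'\rangle|,\qquad Z:=Y^*R .
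\end{equation}
The Cauchy--Schwarz inequality would only bound the last term by $C\sqrt\varepsilon/s$. We do better by using that $R'$ is a gradient.

1. For $\alpha=(i,j)$ let $D_\alpha:=\partial/\partial B_{ji}$. Then $R_\alpha=D_\alpha\Phi_s(Y)$ and $R'_\alpha=D_\alpha\Phi_s(Y')$. In $L^2$ of the law of $B_t$, the adjoint is $D_\alpha^*=B_{ji}/t-\partial/\partial\bar B_{ji}$, and $[D_\alpha,D_\beta^*]=\delta_{\alpha\beta}/t$. All the functions involved are smooth with derivatives of polynomial growth. With $D^*Z:=\sum D_\alpha^*Z_\alpha$, we obtain
\begin{gather}
|\langle Z,R'\rangle|^2\le\E|D^*Z|^2\cdot\Var\Phi_s(Y')\le2\log(1/s)\,\E|D^*Z|^2,\label{ibp}\\
\E|D^*Z|^2=\frac1t\,\E\|Z\|_2^2+\E\sum_{\alpha,\beta}D_\beta Z_\alpha\,\overline{D_\alpha Z_\beta}.\label{iso}
\end{gather}
The variance in \eqref{ibp} was bounded by integrating the first estimate of the proposition over $[0,t]$. Identity \eqref{iso} is the complex form of Skorokhod's isometry.

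2. We have $\|(A-z)^*R\|_2^2\le\|(A-z)R\|_2^2+\varepsilon\|R\|_2^2$. Hence, by \eqref{g1},
\[
\|Z\|_2\le\|YR\|_2+(\sqrt\varepsilon+2\|B_t\|)\|R\|_2\le\sqrt n+(\sqrt\varepsilon+2\|B_t\|)s^{-1/2}.
\]
Since $\E\|B_t\|^2\le Cn$ and $n\le\varepsilon$, we get $\E\|Z\|_2^2\le C\varepsilon/s$.

3. Let $L$ be left multiplication by $Y$ on the space of matrices, and let $\Sigma_{\alpha\beta}:=D_\alpha D_\beta\Phi_s(Y)$, a symmetric tensor. The entries of $Y^*$ are antiholomorphic, so the $D_\beta$ annihilate them. The sum in \eqref{iso} is therefore the Euclidean inner product
\[
\bigl((L^*\otimes1)\Sigma\,\big|\,(1\otimes L^*)\Sigma\bigr)=\bigl((1\otimes L)\Sigma\,\big|\,(L\otimes1)\Sigma\bigr).
\]
The adjoints have disappeared because they act on different factors. By symmetry of $\Sigma$, the right side has modulus at most $\sum_\beta\|YD_\beta R\|_2^2$, which is at most $15n/s$ by \eqref{g2}.

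Thus $\E|D^*Z|^2\le C\varepsilon/(ts)$. Since $t^{-1}\log(1/s)\le Cs^{-1/2}$, \eqref{ibp} gives $|\langle Z,R'\rangle|\le C\sqrt\varepsilon\,s^{-3/4}$. We conclude with \eqref{ward}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
Combine \eqref{ito}, Proposition \ref{key} and the elementary inequality $\int_0^1\min(s^{-1},xs^{-3/4})\,ds\le C\log(1+x)$.
\end{proof}

\section{The bracket along characteristics}\label{flow}

With the notation \eqref{rc}, let
\[
\cT=\cT(z,w):=\begin{pmatrix}\bar r&c_-\\c_+&r\end{pmatrix},\qquad\Xi^0_t(z,w):=\tr\bigl(\cT(1-t\cT)^{-1}\bigr).
\]
We will see that each row of $\cT$ has $\ell^1$ norm at most one. So $|\Xi_t^0|\le2/s$, and for $\tau<1$,
\begin{equation}\label{logdet}
\int_0^\tau\Xi_t^0\,dt=-\log\det(1-\tau\cT)=-\log\bigl(|1-\tau r|^2-\tau^2c_+c_-\bigr).
\end{equation}

\begin{prop}\label{ric}
Fix $\tau<1$. Then $\E|\Xi_\tau(z,w)-\Xi_\tau^0(z,w)|\to0$ as $\kappa:=\|H_z^+\|+\|H_w^+\|\to0$, uniformly in $n,A,\delta,z,w$.
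\end{prop}

\begin{proof}
1. Put $Y=Y_z+B_t$, $H=(Y^*Y+\eta^2)^{-1}$ and $\widetilde H=(YY^*+\eta^2)^{-1}$, where $\eta=\eta_t$ solves
\[
\dot\eta=-\eta\tr H,\qquad\eta_0=\sqrt{u_z}.
\]
Define
\[
\cG:=\begin{pmatrix}\eta&Y\\-Y^*&\eta\end{pmatrix}^{-1}=\begin{pmatrix}\eta\widetilde H&-YH\\HY^*&\eta H\end{pmatrix},\qquad\cG\cG^*=\begin{pmatrix}\widetilde H&0\\0&H\end{pmatrix}.
\]
Primes denote the same objects at $w$. We stop all processes when $\tr H$ or $\tr H'$ reaches $2/(1-\tau)$, so that everything is defined and bounded. Constants may depend on $\tau$.

The It\^o correction to $d\cG$ is $-\eta(\tr H)\cG^2dt$. It cancels the term $-\dot\eta\,\cG^2dt$. Hence the $n\times n$ blocks satisfy
\begin{equation}\label{dG}
d\cG_{ab}=-\cG_{a1}\,dB\,\cG_{2b}+\cG_{a2}\,dB^*\,\cG_{1b}.
\end{equation}

2. Apply It\^o's formula to $\|\cG\|_4^4=2\|H\|_2^2$. Each drift term is a product of two traces, which contain $2$ and $4$, or $3$ and $3$, blocks of $\cG$ or $\cG^*$. By H\"older's inequality the drift is at most $C\|\cG\|_2^2\|\cG\|_4^4$. At time zero $\|H\|_2^2\le\kappa$. Gronwall's lemma gives, for $t\le\tau$,
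\begin{equation}\label{four}
\E\|\cG\|^4\le\E\|H\|_2^2\le C\kappa ,
\end{equation}
and the same holds for $\cG'$.

3. Let $T_{ab}:=\tr(\cG_{ab}(\cG'_{ab})^*)$. By \eqref{dG}, the drift of $T_{ab}$ is $T_{a1}T_{2b}+T_{a2}T_{1b}$. The bracket of its martingale part has density at most $C(\|\cG\|^4+\|\cG'\|^4)$. Thus
\[
\cT_t:=\begin{pmatrix}T_{12}&T_{11}\\T_{22}&T_{21}\end{pmatrix}\quad\text{satisfies}\quad d\cT_t=\cT_t^2\,dt+dM_t,\qquad\cT_0=\cT,
\]
and $\E\sup_{t\le\tau}\|M_t\|^2\le C\kappa$ by \eqref{four}. By the Cauchy--Schwarz inequality, the rows of $\cT_t$ have $\ell^1$ norm at most $(\tr H\tr H')^{1/2}$. This is at most one at time zero. Gronwall's lemma now shows that $\cT_t-\cT(1-t\cT)^{-1}\to0$ in probability, uniformly in $t\le\tau$ up to the stopping time.

The same applies to the pairs $(z,z)$ and $(w,w)$. For $(z,z)$ both row sums equal $\tr H$, so
\[
\tr H=\frac{\tr H_z^+}{1-t\tr H_z^+}+o(1),
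\]
and similarly for $H'$. In particular, with probability tending to one there is no stopping before time $\tau$.

4. If $u_z>0$, then $\tr H_z^+=1$, and $\tr H=1/(1-\tau)+o(1)$ at time $\tau$. If $u_z=0$, then $\eta\equiv0$ and $\tr H\le1/(1-\tau)+o(1)$. In both cases \eqref{g3} and \eqref{four} give $\|R_\tau^z-\cG_{21}\|_2\to0$ in probability, and likewise at $w$. Since $\tr\cT_\tau=2\re T_{21}$, we get $\Xi_\tau-\Xi_\tau^0\to0$ in probability. Both terms are bounded, so the convergence holds in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Replacing $(A,\delta)$ by $(A\otimes1_k,\delta/\sqrt k)$ leaves $\varepsilon$ and $\cT$ unchanged and divides $\kappa$ by $k$. Letting $k\to\infty$ in Propositions \ref{key} and \ref{ric}, we obtain for every $(A,\delta)$
\begin{equation}\label{det}
|\Xi_t^0(z,w)|\le\min\Bigl(\frac2s,\frac{C\sqrt\varepsilon}{s^{3/4}|z-w|}\Bigr).
\end{equation}
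So \eqref{logdet} extends to $\tau=1$ when $z\ne w$, and is bounded by $C\log(1+\sqrt\varepsilon/|z-w|)$. In particular $V_{A,\delta}(f)$ is well defined and bounded.

Let $V_\tau$ be the right side of \eqref{bracket} with $\Xi^0$ in place of $\Xi$. For fixed $\tau<1$, Proposition \ref{ric} and bounded convergence give $\E|\langle S\rangle_\tau-V_\tau|\to0$. The central limit theorem for continuous martingales, applied along subsequences on which $V_\tau$ converges, yields $\E e^{i\theta S_\tau}-e^{-\theta^2V_\tau/2}\to0$. Finally, Proposition \ref{key} and \eqref{det} give
\[
\E|S_1-S_\tau|^2+|V_1-V_\tau|\le C_f\sqrt\varepsilon\,(1-\tau)^{1/4}.
\]
We let $\tau\to1$.
\end{proof}

\section{Small singular values of twisted Toeplitz matrices}\label{small}

We treat together the \emph{box case}, where $A=M_N(p)$ and $d\geq2$, and the \emph{periodic case}, where $A=M_N^{\rm per}(p)$ and $d\ge1$.

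For a smooth symbol $a$, let $\Op(a)_{jk}:=a_{j-k}((j+k)/2N)$, restricted to the cube or periodized. On $\Z^d$ this is the Weyl quantization acting on Dirac combs, so the usual semiclassical calculus applies \cite{DS,Vo,Noel}. In particular, $N[A,A^*]$ has principal symbol $b$ away from the walls. If $a,a'$ have compact support and lose at most a factor $N^{2/3}$ per derivative, Poisson summation gives
\begin{equation}\label{HS}
\tr\bigl(\Op(a)\Op(a')^*\bigr)=N^d\int a\,\overline{a'}+O(N^{-\infty}).
\end{equation}
We call $a$ \emph{admissible} if it does not depend on $\xi_i$ over the walls normal to $e_i$. It then defines a function on $\mathscr W$.

Fix a regular $z$, and put $P:=A-z$ and $\sigma_*:=N^{-1/2}/\log N$. Let
\[
\Pi_z^+:=\mathbf 1_{[0,\sigma_*^2]}(P^*P),\qquad\Lambda^+_{z,\eta}:=\eta^2(P^*P+\eta^2)^{-1},
\]
and define $\Pi_z^-,\Lambda^-_{z,\eta}$ in the same way from $PP^*$. In the periodic case, let $w:=z+\zeta/\sqrt N$ with $\zeta$ fixed. In the box case, let $w$ be a fixed regular value, and put $\zeta:=0$ if $w=z$ and $|\zeta|:=\infty$ otherwise.

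\begin{prop}\label{kernel}
As $N\to\infty$, the following hold.
\begin{enumerate}
\item For every admissible $a$,
\[
N^{1-d}\tr\bigl(\Pi_z^\pm\Op(a)\Pi_w^\pm\bigr)\to\int_{\mathscr W}a\tr(\mathsf P_z^\pm\mathsf P_w^\pm)+\pi\int a\,b_\pm e^{-|\zeta|^2/|b|}\,d\Leb_z .
\]
\item For every $k$, the matrix $P$ has $o(N^{d-1})$ singular values in $[N^{-k},\sigma_*]$.
\item For $k,c>0$, we have $\|\Lambda_{z,\eta}^\pm-\Pi_z^\pm\|_1=o(N^{d-1})$ uniformly in $N^{-k}\le\eta\le N^{-1/2-c}$.
\end{enumerate}
In the periodic case these statements are locally uniform in $z$.
\end{prop}

Since $\Pi_z^+$ and $\Pi_z^-$ have the same rank, (1) shows that the two expressions for $m(z)$ agree.

\begin{proof}
We treat the sign $+$ and drop it. For the other sign, exchange $P,W,b$ with $P^*,W^*,-b$.

\emph{1. An a priori bound.} Let $\mathbf e_j$ be the canonical basis and $\Lambda:=\Lambda_{z,\sigma_*}$. Since $\|\Lambda^{1/2}P^*\|\le\sigma_*$, every vector $g$ satisfies
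\[
\Lambda_{jj}^{1/2}\le\|\mathbf e_j-P^*g\|+\sigma_*\|g\| .
\]
Suppose that $j$ is at lattice distance $\ell\gg1$ from the walls; in the periodic case take $\ell=N/4$. Put $q(\xi):=p(j/N,\xi)-z$ and $\epsilon:=\max(1/\ell,N^{-1/2})$. Let $g_0$ be the sequence centered at $j$ with Fourier series $q/(|q|^2+\epsilon^2)$. We take for $g$ the product of $g_0$ with a $C/\ell$-Lipschitz cutoff that equals $1$ at $j$ and is supported within distance $\ell/2$.

Freezing the coefficients of $P^*$ at $j$ and commuting the cutoff costs $CN^{-1}\||\cdot-j|g_0\|+C\ell^{-1}\|g_0\|$. The gradient of $q/(|q|^2+\epsilon^2)$ is $O((|q|^2+\epsilon^2)^{-1})$, and $N^{-1}\le\epsilon^2$. By Plancherel's formula,
\[
\Lambda_{jj}\le C\int_{\T^d}\Bigl(\frac{\epsilon^4}{(|q|^2+\epsilon^2)^2}+\frac{\ell^{-2}+\sigma_*^2}{|q|^2+\epsilon^2}\Bigr)d\xi .
\]
The integrand changes by a bounded factor when $j/N$ moves by $1/N$, so sums over $j$ are bounded by integrals. As $z$ is regular, the set $\{|p-z|\le t\}$ has measure $O(t^2)$ over each box. The same holds uniformly over the sections parallel and close to a wall. On such a section the mean of $\Lambda_{jj}$ is thus $O(\ell^{-2}\log\ell+N^{-1})$, and on the rest of the box it is $O(N^{-1})$. Since $\Pi_z\le2\Lambda$, we get for large $\ell_0$ and small $\gamma$
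\begin{equation}\label{apriori}
\tr\Lambda=O(N^{d-1}),\qquad\sum_{j:\ \ell_0\le\ell\le\gamma N}\|\Pi_z\mathbf e_j\|^2\le CN^{d-1}\Bigl(\frac{\log\ell_0}{\ell_0}+\gamma\Bigr).
\end{equation}

\emph{2. The interior.} Let $\chi$ be a real smooth symbol vanishing near the walls. Put $T:=\sqrt NP$ and $\alpha:=\sqrt N(p-z)$. We use Mehler's symbol
\[
E_\beta:=\frac2{1+e^{-\beta b}}\,e^{-\vartheta|\alpha|^2},\qquad\vartheta:=\frac{2\tanh(\beta b/2)}b,\qquad0\le\beta\le\log^3N .
\]
A direct computation, with $b$ treated as a constant, gives
\[
\partial_\beta E_\beta+\bigl(\bar\alpha-\tfrac b2\partial_\alpha\bigr)\bigl(\alpha+\tfrac b2\partial_{\bar\alpha}\bigr)E_\beta=0,\qquad E_0=1 .
\]
Dilate phase space by $\sqrt N$. The first derivatives of $\alpha$ are then bounded. Its higher derivatives, and all derivatives of $b$ and $\chi$, are $O(N^{-1/2})$. Consequently $\mu:=\langle\min(\beta,1)^{1/2}\alpha\rangle^{-3}$ is an order function, uniformly in $N$ and $\beta$. We have $\chi E_\beta\in S(\mu)$, with seminorms polynomial in $\beta$.

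By the composition formula, left multiplication by $T$ and $T^*$ acts on these symbols as $\alpha+\frac b2\partial_{\bar\alpha}$ and $\bar\alpha-\frac b2\partial_\alpha$, with remainders that gain $N^{-1/2}$. Hence $(\partial_\beta+T^*T)\Op(\chi E_\beta)$ has a symbol in $N^{-1/2}S(\langle\alpha\rangle\mu)$, negligible away from the support of $\chi$. By \eqref{HS} and the volume bound of Step 1, its Hilbert--Schmidt norm is at most
\[
CN^{(d-2)/2}\min(N,1/\beta)(1+\beta)^C .
\]
Duhamel's formula gives, uniformly in $\beta\le\log^3N$,
\begin{equation}\label{heat}
\|e^{-\beta T^*T}\Op(\chi)-\Op(\chi E_\beta)\|_2=o(N^{(d-1)/2}).
\end{equation}

As $\beta\to\infty$, we have $E_\beta\to2\cdot\mathbf 1_{b>0}\,e^{-2|\alpha|^2/b}$ locally uniformly in $b$ and $\alpha\neq0$. For $\beta\geq1$ we also have $E_\beta\le2e^{-c|\alpha|^2}$. Near $p^{-1}(z)$ the volume element is $N^d\,dx\,d\xi=N^{d-1}\,d\alpha\,d\Leb_{z+\alpha/\sqrt N}$. Take $\beta=\log N$ and $\beta'=\log^3N$. By dominated convergence, $N^d\int\chi^2|E_\beta-E_{\beta'}|^2=o(N^{d-1})$. For $x\geq0$,
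\[
\bigl|\mathbf 1_{[0,N\sigma_*^2]}(x)-e^{-\beta x}\bigr|\le2(e^{-\beta x}-e^{-\beta'x})+o(1)\,e^{-\beta x}.
\]
Together with \eqref{HS} and \eqref{heat}, this yields
\begin{equation}\label{bulk}
\|\Pi_z\Op(\chi)-\Op(\chi E_{\log N})\|_2=o(N^{(d-1)/2}).
\end{equation}
The same holds at $w$. Since $\int_\C4e^{-2(|\alpha|^2+|\alpha-\zeta|^2)/b}d\alpha=\pi be^{-|\zeta|^2/b}$ for $b>0$, we conclude that
\begin{equation}\label{bulk2}
N^{1-d}\tr\bigl(\Op(\chi)\Pi_z\Op(a)\Pi_w\Op(\chi)\bigr)\to\pi\int\chi^2a\,b_+e^{-|\zeta|^2/|b|}\,d\Leb_z .
\end{equation}
In the periodic case we take $\chi=1$, which proves (1).

\emph{3. The walls.} Call $(y,\xi')\in\mathscr W$ \emph{elliptic} if the one-sided symbols $q_\pm=p(y\pm0e_i,\xi)-z$ that occur in $W-z$ have no zero in $\xi_i$. Since $z$ is regular, the other points form a closed null set.

At an elliptic point, $W-z$ is Fredholm, and it is injective or surjective. For an outer wall this is Coburn's lemma for Toeplitz operators \cite{BS}. For an inner wall, multiply on the right by the Laurent operator of $1/q_-$. The result is block triangular, and its diagonal blocks are the identity and the Toeplitz operator of $q_+/q_-$, so the same lemma applies. It follows that $\mathsf P_z$ is smooth on the elliptic set. Its rank is bounded, and its range decays exponentially, locally uniformly.

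Fix $y$ in the interior of a wall such that almost every $(y,\xi')$ is elliptic, and recenter the lattice at $Ny$. Then $P$ and $P^*$ converge strongly to $P_y:=\int^\oplus(W-z)\,d\xi'$ and its adjoint. Since $\|\Pi_zP^*\|\le\sigma_*$, the projection $\Pi_z$ tends strongly to $0$ on the closure of the range of $P_y^*$. Rapidly decaying vectors $\varphi$ are dense in $\ker P_y$. After restriction to the cube they satisfy $\|P\varphi\|=O(1/N)$, so $\|(1-\Pi_z)\varphi\|=O(1/(N\sigma_*))\to0$. Therefore $\Pi_z\to\int^\oplus\mathsf P_z\,d\xi'$ strongly, and likewise at $w$.

We now sum the diagonal entries of $N^{1-d}\Pi_z\Op(a)\Pi_w$. By bounded convergence, the sites with $\ell<\ell_0$ give the first term of (1), with the trace restricted to those depths. The sites with $\ell_0\le\ell\le\gamma N$ are controlled by \eqref{apriori}. For the other sites we use \eqref{bulk2}, with $\chi=\chi(x)$ equal to $1$ at distance $\geq\gamma$ from the walls. Letting $\ell_0\to\infty$ and $\gamma\to0$ proves (1).

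\emph{4. Proof of (2).} We use two kinds of \emph{good} points: points of $p^{-1}(z)$ off the walls where $b>0$, and elliptic points in the interior of $\mathscr W$ where $\mathsf P_z\ne0$. At a point of the second kind, cutoffs are taken independent of $\xi_i$, so that they commute with the restriction to either side of the wall. For cutoffs $\chi$ supported in a small neighborhood of a good point, we have $\|[P,\Op(\chi)]\|=O(1/N)$, the commutator is negligible away from the support of $\chi$, and
\begin{equation}\label{sub}
\|P^*\Op(\chi)v\|\ge cN^{-1/2}\|\Op(\chi)v\|-O(N^{-\infty})\|v\| .
\end{equation}
For the first kind, \eqref{sub} follows from $PP^*\ge[A,A^*]$ and G\aa rding's inequality. For the second kind, $W-z$ is surjective, so $(W-z)^*\otimes1$ is bounded below. On the vectors $\Op(\chi)v$ it differs from $P^*$ by an operator of small norm, up to $O(N^{-\infty})\|v\|$.

Let $u,v$ be unit vectors with $Pu=\sigma v$, $P^*v=\sigma u$ and $N^{-k}\le\sigma\le\sigma_*$. If $\chi'$ is another such cutoff, equal to $1$ near the support of $\chi$, then \eqref{sub} gives
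\[
\|\Op(\chi)v\|\le C\sqrt N\sigma+CN^{-1/2}\|\Op(\chi')v\| .
\]
After finitely many iterations with nested cutoffs, we get $\|\Op(\chi)v\|\le C\sqrt N\sigma$ for every such $\chi$. For real $\chi$,
\[
\sigma\langle\Op(\chi)u,u\rangle=\langle P\Op(\chi)u,v\rangle=\sigma\langle\Op(\chi)v,v\rangle+\langle[P,\Op(\chi)]u,v\rangle .
\]
Hence $\langle\Op(\chi)u,u\rangle=O(\sqrt N\sigma_*+N^{-1/2})=o(1)$, uniformly.

For $w=z$, the limiting measure in (1) is carried by the good points. Given $\gamma>0$, we can thus find a finite sum $\chi$ of cutoffs as above, with $0\le\chi\le1$ and $\tr(\Pi_z\Op(1-\chi)\Pi_z)\le\gamma N^{d-1}$ for large $N$. Compute this trace in a basis of singular vectors. Those with $\sigma\geq N^{-k}$ contribute $1-o(1)$ each. The $O(N^{d-1})$ others contribute at least $-o(1)$ each, by G\aa rding's inequality. This proves (2).

\emph{5. Proof of (3).} Singular values below $N^{-k-d}$ contribute $O(N^{-d})$ in total. Those in $[N^{-k-d},\sigma_*]$ contribute $o(N^{d-1})$, by (2). Those above $\sigma_*$ contribute at most $2(\eta/\sigma_*)^2\tr\Lambda=o(N^{d-1})$, by \eqref{apriori}.

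In the periodic case the regular values form an open set, and all the estimates above are locally uniform on it.
\end{proof}

\section{Proof of Theorems \ref{box} and \ref{torus}}\label{final}

We keep the notation of Section \ref{small}, with $\delta$ given by \eqref{delta}.

\begin{lem}\label{dyson}
Let $d\ge2$ and $m(z)>0$; in the box case, let also $m(w)>0$. Then $\|H_z^+\|+\|H_w^+\|\to0$ and $r\to0$. Moreover, $c_\pm$ tends to $a_\pm(z,w)/\sqrt{m(z)m(w)}$ in the box case, and to $\theta_\pm$ in the periodic case.
\end{lem}

\begin{proof}
For $\eta=\delta\sqrt u$ we have $u(Y_z^*Y_z+u)^{-1}=\Lambda_{z,\eta}^+$. If $u$ is of order $N^{d-1}$, then $\eta$ is of order $N^{-1/2-\delta_0}$, and Proposition \ref{kernel} gives $\tr\Lambda^+_{z,\eta}\sim m(z)N^{d-1}$. Since $\tr(Y_z^*Y_z+u)^{-1}$ decreases in $u$, we obtain
\[
u_z\sim m(z)N^{d-1},\qquad\|u_zH_z^\pm-\Pi_z^\pm\|_1=o(u_z),
\]
and similarly at $w$. Thus $\|H_z^+\|\le1/u_z\to0$, and
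\[
\|H_z^+Y_z^*\|_2^2=u_z^{-1}\tr\bigl(u_zH_z^+-(u_zH_z^+)^2\bigr)\to0 .
\]
This gives $r\to0$. The limits of $c_\pm$ follow from Proposition \ref{kernel}(1) with $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
The matrices $M_N(p)$ are uniformly bounded, so $\varepsilon$ is bounded. By Lemma \ref{dyson}, Theorem \ref{clt} applies. By \eqref{det}, the integrand of $V_{A,\delta}(f)$ is dominated by an integrable function. By Lemma \ref{dyson} again, it converges almost everywhere to the integrand of \eqref{Vbox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Here $\varepsilon=O(1/N)$. Put $w=z+\zeta/\sqrt N$. By \eqref{bracket},
\begin{equation}\label{br2}
\langle\sqrt NS\rangle_\tau=\frac1{16\pi^2}\int_0^\tau\!\iint\Delta f(z)\Delta f(w)\,\Xi_t(z,w)\,dz\,d\zeta\,dt .
\end{equation}
Only $z,w$ in a fixed compact set occur, so $|\zeta|\le C\sqrt N$.

\emph{1. Domination.} Let $P_z=A-z$. Let $u,v$ be unit vectors with $\|P_zu\|,\|P_wv\|\le1/N$. Then $\|P_z^*u\|^2$ and $\|P_w^*v\|^2$ are $O(1/N)$, and
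\[
-|z-w|^2\langle u,v\rangle+O(1/N)=\langle P_wu,P_zv\rangle=\langle P_z^*u,P_w^*v\rangle+\langle[A^*,A]u,v\rangle=O(1/N).
\]
Let $\widehat\Pi_z^\pm$ be defined like $\Pi_z^\pm$, with $1/N$ in place of $\sigma_*$. This computation, and the same one for $A^*$, show that $\|\widehat\Pi_z^\pm\widehat\Pi_w^\pm\|\le C\langle\zeta\rangle^{-2}$.

By \eqref{g1}, both $\|P_zR_t^z\|_2$ and $\|R_t^zP_z\|_2$ are at most $\delta(N^{d/2}+\|B_t\|s^{-1/2})$. Since $\delta_0\ge3$,
\begin{equation}\label{loc}
\E\|R_t^z-\widehat\Pi_z^+R_t^z\widehat\Pi_z^-\|_2\le CN^{-2}s^{-1/2}.
\end{equation}
As $N^{-2}\le C\langle\zeta\rangle^{-4}$, we obtain the first of the two bounds
\begin{equation}\label{dom}
\E|\Xi_t(z,w)|\le Cs^{-1}\langle\zeta\rangle^{-4},\qquad|\E\,\Xi_t(z,w)|\le Cs^{-7/8}|\zeta|^{-1/2}\langle\zeta\rangle^{-2}.
\end{equation}
The second is the geometric mean of the first and of Proposition \ref{key}. It is integrable in $(t,\zeta)$, and it gives $N\,\E|S_1-S_\tau|^2\le C(1-\tau)^{1/8}$.

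We will find a deterministic function $\Xi_t^\infty(z,\zeta)=\lim\E\,\Xi_t(z,w)$ such that $\int_0^1\Xi_t^\infty\,dt=C_z(\zeta)$ and, for fixed $0<t<1$ and $\zeta\neq0$,
\begin{equation}\label{goal}
\int\Delta f(z)\Delta f(w)\,\Xi_t(z,w)\,dz\to\int|\Delta f(z)|^2\,\Xi_t^\infty(z,\zeta)\,dz\quad\text{in }L^1(\mathbb P).
\end{equation}
This suffices. By \eqref{dom}, the bracket \eqref{br2} then converges in $L^1(\mathbb P)$ to a constant for each $\tau<1$, and this constant tends to \eqref{Vtorus} as $\tau\to1$. We conclude by the martingale central limit theorem, as for Theorem \ref{clt}.

If $z$ is not a value of $p$, then $\widehat\Pi_z^\pm=0$ for large $N$ by ellipticity, and $\Xi_t\to0$ by \eqref{loc}. Almost every other $z$ is regular with $m(z)>0$, by Assumption \ref{A2} and the coarea formula. We fix such a $z$.

\emph{2. The case $d\ge2$.} By Lemma \ref{dyson} and Proposition \ref{ric}, $\Xi_t(z,w)$ converges in $L^1(\mathbb P)$ to $2t\theta_+\theta_-/(1-t^2\theta_+\theta_-)$. The integral of this function over $[0,1]$ is \eqref{Cz}. Bounded convergence gives \eqref{goal}.

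\emph{3. The case $d=1$.} Each point of $p^{-1}(z)$ has mass one for $\pi|b|\Leb_z$. By Proposition \ref{kernel}, $P_z$ has exactly $J$ singular values below $\sigma_*$ for large $N$, and they are $O(N^{-\infty})$. By \eqref{bulk}, $\Pi_z^\pm$ is, up to $o(1)$, a sum of $J$ rank one projections microlocalized at the points $\rho_j^\pm$. By \eqref{bulk2}, the nonzero singular values of $\Pi_z^\pm\Pi_w^\pm$ tend to $\exp(-|\zeta|^2/(2|b(\rho_j^\pm)|))$.

Regard $\Gamma_t^z:=\Pi_z^-B_t\Pi_z^+$ as a $J\times J$ Brownian matrix. The other singular values of $Y_z$ exceed $N^3/\log N$, while $\E\|B_t\|=O(\sqrt N)$. Schur's complement formula gives
\[
\|(Y_z+B_t)^{-1}-(\Gamma_t^z)^{-1}\|_2\to0\quad\text{in probability}.
\]
By \eqref{phi}, $R_s(Y)$ is obtained from $Y^{-1}$ by replacing each singular value $\lambda_i$ with $\lambda_i\,\E[\omega_i/(1+U\lambda_i^2)]\le\lambda_i$. Here $U$ depends continuously, in probability, on $(\lambda_i)\in\ell^2$. The singular values of $\Gamma_t^z$ are almost surely simple and nonzero, and their law does not depend on $N$. It follows that $\|R_t^z-R_s(\Gamma_t^z)\|_2\to0$ in probability, and likewise at $w$.

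Up to $o(1)$, the variable $\Xi_t(z,w)$ is therefore the density of the joint bracket of the martingales with terminal values $\log|\det\Gamma_1^z|^2$ and $\log|\det\Gamma_1^w|^2$. In bases of singular vectors of $\Pi_z^\pm\Pi_w^\pm$, the pair $(\Gamma^z,\Gamma^w)$ converges to a pair of Brownian matrices with entrywise correlations $c_{jk}$. So $\E\,\Xi_t$ has a limit $\Xi_t^\infty$, and It\^o's isometry for the limiting pair gives $\int_0^1\Xi_t^\infty\,dt=C_z(\zeta)$.

Finally, the projections attached to two regular values $z\neq z'$ are asymptotically orthogonal. The corresponding pairs of Brownian matrices are thus asymptotically independent. Since $|\Xi_t|\le2/s$, the variance of the left side of \eqref{goal} tends to zero. This proves \eqref{goal}, and the theorem.
\end{proof}

\end{document}
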